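# Loewy lengths of projective modules of 0-Schur and 0-Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen, Su and Yang classified the indecomposable projective modules $P_\alpha$ of the 0-Schur algebra $S_0(n,r)$. We bound their Loewy lengths above and below, over any field. The bounds agree when $\alpha$ has at most $n-2$ parts, all distinct, and for almost all $\alpha$ when $n\ge r$. We deduce a closed formula for the Loewy length of the 0-Hecke algebra $H_0(r)$ for every $r$, and of $S_0(n,r)$ for $n\ge\sqrt{2r}+2$.

## 1. Introduction

Fix a field $F$. The *Loewy length* $\mathrm{LL}(M)$ of a module or algebra $M$ is the least $t$ with $\operatorname{rad}^tM=0$.

### Known results

Jensen, Su and Yang [JSY] constructed and classified the indecomposable projective $S_0(n,r)$-modules. They are the modules $P_\alpha$, where $\alpha$ is a composition of $r$ into at most $n$ positive parts. Jung and Oh [JO] determined the top and the first radical of $P_\alpha$, and the Cartan matrix.

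For $n\ge r$, the algebra $S_0(n,r)$ is Morita equivalent to $H_0(r)$, whose projective modules were found by Norton [N]. Their second radical layer is given by the Ext-quiver, due to Duchamp, Hivert and Thibon [DHT] and, in other Coxeter types, Fayers [F]. Denton, Hivert, Schilling and Thiéry [DHST, Table 1] computed the radical filtration in small ranks and raised the problem of describing it in general. Jensen and Su [JS] showed that $S_0(2,r)$ is the product of a matrix algebra and the preprojective algebra of type $A_{r-1}$.

I know of no earlier formula for $\mathrm{LL}(H_0(r))$, or for $\mathrm{LL}(S_0(n,r))$ with $n\ge3$.

### New results

For a partition $\lambda$ of $r$, let $d(\lambda)$ be the number of pairs of cells that share neither a row nor a column:
$$d(\lambda)=\binom r2-\sum_{(i,j)\in\lambda}(i+j-2)=\sum_{i<j}(\lambda_i-1)\lambda_j .$$
Write $r=\binom{k+1}2+j$ with $0\le j\le k$. Put $k(r)=k$ and
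$$D(r)=\binom r2-2\binom{k+1}3-kj .$$
For a composition $\alpha$ of $r$, let $\operatorname{set}(\alpha)$ be the set of its partial sums that lie in $\{1,\dots,r-1\}$. Let $\alpha^+$ be its decreasing rearrangement. A *descent* of a standard Young tableau is an entry $i$ such that $i+1$ lies in a lower row. Put
$$\delta(\alpha)=\max\{d(\mu):\text{some standard tableau of shape }\mu\text{ has descent set }\operatorname{set}(\alpha)\}.$$

**Theorem A.** *Let $\alpha$ be a composition of $r$ with $\ell\le n$ parts, and let $\lambda=\alpha^+$.*

1. *We have $\mathrm{LL}(P_\alpha)\le1+\delta(\alpha)$.*
2. *If $n\ge\min(r,\ell+2)$, then*
$$\mathrm{LL}(P_\alpha)\ge1+\sum_{i<j}(\lambda_i-1)\lambda_j .$$
*Equality holds if moreover $\lambda_i-\lambda_j\ge j-i-1$ for all $i<j\le\ell$, and in particular if the parts are distinct.*
3. *If $n\ge r$ and $\beta$ is the composition with $\operatorname{set}(\beta)$ complementary to $\operatorname{set}(\alpha)$, then*
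$$0\le 1+\binom r2-\sum_i\binom{\alpha_i}2-\sum_i\binom{\beta_i}2-\mathrm{LL}(P_\alpha)\le3r^{3/2}.$$
4. *For $n\ge r$, the proportion of compositions $\alpha$ with $\mathrm{LL}(P_\alpha)=1+D(r)$ tends to $1$ as $r\to\infty$.*

**Theorem B.** *If $n\ge\min(r,k(r)+2)$, then*
$$\mathrm{LL}(S_0(n,r))=\mathrm{LL}(H_0(r))=1+D(r).$$
*For every $n\ge3$,*
$$1+D_{n-2}(r)\le\mathrm{LL}(S_0(n,r))\le1+D_n(r),$$
*where $D_n(r)$ is the maximum of $d(\lambda)$ over partitions of $r$ with at most $n$ rows.*

Thus $\mathrm{LL}(H_0(r))=\binom r2-\frac{2\sqrt2}{3}r^{3/2}+O(r)$. The first values are
$$1,\ 1,\ 2,\ 3,\ 5,\ 8,\ 11,\ 15,\ 20,\ 26,\ \dots$$
For each fixed $n\ge4$, the Loewy length of $S_0(n,r)$ grows quadratically in $r$. For $n=2$ it is $r-1$ by [JS], so the exact formulas need some hypothesis on $n$.

Two questions remain open here: whether Theorem A(1) is an equality for every $\alpha$ when $n\ge r$, and the exact value of $\mathrm{LL}(S_0(n,r))$ for general $n<k(r)+2$.

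The upper bound comes from deforming the Frobenius form of $H_0(r)$ and expanding it in characters of the generic Hecke algebra. The lower bounds come from an explicit action on words, modelled on Knuth's decomposition of row insertion into elementary moves [K].

## 2. Reduction to the 0-Hecke algebra

The algebra $H=H_0(r)$ has generators $\pi_1,\dots,\pi_{r-1}$, subject to $\pi_i^2=\pi_i$ and the braid relations. It has a basis $\{\pi_w:w\in\mathfrak S_r\}$. Write $l(w)$ for the length of $w$, $w_0$ for the longest permutation, and $N=l(w_0)=\binom r2$. For $I\subseteq\{1,\dots,r-1\}$, let $w_I$ be the longest element of $\langle s_i:i\in I\rangle$.

Let $\chi_I:H\to F$ be the character with $\chi_I(\pi_i)=1$ for $i\in I$ and $\chi_I(\pi_i)=0$ otherwise. By [N], the radical of $H$ is $R=\bigcap_I\ker\chi_I$, and $H/R\cong\prod_IF$.

Say that an idempotent has *type $I$* if $\chi_I$ takes the value $1$ on it and every other $\chi_J$ takes the value $0$. Idempotents of the same type are conjugate. Fix orthogonal idempotents $e_I$ of type $I$ with sum $1$.

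Call a sequence $(I_0,\dots,I_d)$ **live** if
$$e_{I_d}Re_{I_{d-1}}R\cdots Re_{I_0}\ne0 .$$
Its *length* is $d$ and its *height* is $\max_t|I_t|$. The condition is unchanged if each idempotent is replaced by another of the same type.

**Lemma 1.** *The number $\mathrm{LL}(P_\alpha)-1$ is the greatest length of a live sequence that starts at $\operatorname{set}(\alpha)$ and has height at most $n-1$.*

*Proof.* We have $S_0(n,r)\cong\operatorname{End}_H(\bigoplus_\mu x_\mu H)$; see [DY]. Here $\mu$ runs over compositions of $r$ into $n$ nonnegative parts, and $x_\mu=\sum_{w\in\mathfrak S_\mu}(-1)^{l(w)}\pi_w$.

The element $x_\mu$ is idempotent, and $\chi_I(x_\mu)=1$ exactly when $I\subseteq\operatorname{set}(\mu)$. So $x_\mu$ is conjugate to $\sum_{I\subseteq\operatorname{set}(\mu)}e_I$. Hence $S_0(n,r)$ is Morita equivalent to $eHe$, where $e=\sum_{|I|\le n-1}e_I$. If $1_\mu$ denotes the projection onto $x_\mu H$, then $S_0(n,r)1_\mu$ corresponds to $\bigoplus_{I\subseteq\operatorname{set}(\mu)}eHe_I$.

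By [JSY, Theorem 5.8], $S_0(n,r)1_\mu$ is the direct sum of the $P_\gamma$ with $\operatorname{set}(\gamma)\subseteq\operatorname{set}(\mu)$. Induction on the number of parts now shows that $P_\alpha$ corresponds to $eHe_{\operatorname{set}(\alpha)}$ (compare [JO]). The lemma follows because $\operatorname{rad}(eHe)=eRe$. ∎

Let $L(I)$ be the greatest length of a live sequence starting at $I$, with no restriction on height. The automorphism $\pi_i\mapsto1-\pi_i$ shows that
$$L(I)=L(I^c).\tag{1}$$

Let $\tau(h)$ be the coefficient of $\pi_{w_0}$ in $h$, and let $\nu$ be the automorphism $\pi_i\mapsto\pi_{r-i}$. We use two standard properties of this Frobenius form [DHT, F], both valid over $\mathbb Z$ as well.

- **(F1)** $\tau(hg)=\tau(\nu(g)h)$. Indeed, $\tau(\pi_w\pi_i)$ and $\tau(\pi_{r-i}\pi_w)$ both equal $1$ if $w\in\{w_0,w_0s_i\}$, and both equal $0$ otherwise.
- **(F2)** The kernel of $\tau$ contains no nonzero left ideal. Indeed, if $w$ has maximal length in the support of $h$, then $\tau(\pi_{w_0w^{-1}}h)$ is the coefficient of $\pi_w$ in $h$.

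**Lemma 2 (rotation).** *If $J$ occurs in a live sequence, then there is a live sequence of the same length, and no greater height, that starts at $J$.*

*Proof.* Let the sequence be $(I_0,\dots,I_d)$, with $J=I_t$ and $t\ge1$. Choose $y\in e_{I_d}R\cdots Re_{I_t}$ and $z\in e_{I_t}R\cdots Re_{I_0}$ with $yz\neq0$. By (F2), $\tau(hyz)\ne0$ for some $h$. By (F1), $\nu(z)hy\ne0$.

The idempotent $\nu(e_I)$ has type $I^*=\{r-i:i\in I\}$, and $\nu(z)h\in\nu(e_{I_t})R\cdots\nu(e_{I_1})R$. Hence $(I_t,\dots,I_d,I_1^*,\dots,I_t^*)$ is live. ∎

## 3. The upper bound

Put $\mathcal O=\mathbb R[[v]]$, $q=v^2$ and $[m]=1+q+\dots+q^{m-1}$. Let $\mathcal H$ be the Hecke algebra of $\mathfrak S_r$ over $\mathcal O$, with quadratic relations $(T_i-q)(T_i+1)=0$. Reduction modulo $v$, written $h\mapsto\bar h$, sends $T_i$ to $-\pi_i$ in the real 0-Hecke algebra.

Put $\kappa(\lambda)=\sum_i(i-1)\lambda_i$. Then $d(\lambda)=N-\kappa(\lambda)-\kappa(\lambda')$, where $\lambda'$ is the conjugate partition. We use three classical facts.

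**(H1) Orthogonal form** [W, §2]. The irreducible representation $\rho_\lambda$ over $\mathbb R((v))$ has a basis indexed by the standard tableaux $t$ of shape $\lambda$, with the following action. Let $m$ be the absolute difference of the contents of $i$ and $i+1$ in $t$. Then
$$T_i\,t=c\,t+v\frac{\sqrt{[m-1][m+1]}}{[m]}\,s_it,\qquad c=\begin{cases}-1/[m]&\text{if } i\in\operatorname{Des}(t),\\ q^m/[m]&\text{otherwise.}\end{cases}$$
The second term is absent if $m=1$. Otherwise the square root is the one with constant term $1$.

**(H2) Schur elements** [GP, Chapters 8–10]. Let $\operatorname{tr}(h)$ be the coefficient of the identity in the basis $\{T_w\}$. Then $\operatorname{tr}(T_xT_y)=q^{l(x)}$ if $y=x^{-1}$, and it is $0$ otherwise. Moreover,
$$\operatorname{tr}(h)=\sum_\lambda\frac{q^{\kappa(\lambda)}}{\prod_{c\in\lambda}[\operatorname{hook}(c)]}\operatorname{Tr}\rho_\lambda(h).$$

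**(H3) Springer's formula** [GP, §9.2]. The element $T_{w_0}^2$ acts in $\rho_\lambda$ as the scalar $q^{N+\kappa(\lambda')-\kappa(\lambda)}$.

By (H1), $\rho_\lambda(h)$ has entries in $\mathcal O$ for every $h\in\mathcal H$, and
$$\rho_\lambda(h)\equiv\operatorname{diag}\big(\chi_{\operatorname{Des}(t)}(\bar h)\big)_t\pmod v.\tag{2}$$
The analogous semisimple reduction of Kazhdan–Lusztig cell modules appears in [KLO]. The use of orthogonality in the next proof follows Geck's treatment of leading matrix coefficients [G].

**Lemma 3.** *Let $h\in\mathcal H$. If $\rho_\lambda(h)\equiv0\pmod{v^{d(\lambda)+1}}$ for every $\lambda$, then $\tau(\bar h)=0$.*

*Proof.* Put $U_\lambda=v^{-N-\kappa(\lambda')+\kappa(\lambda)}\rho_\lambda(T_{w_0})$. Each $\rho_\lambda(T_i)$ is symmetric and $w_0=w_0^{-1}$, so $U_\lambda$ is symmetric. By (H3), $U_\lambda^2=1$. Hence the squares of the entries in any row of $U_\lambda$ sum to $1$. The lowest terms of squares of real Laurent series cannot cancel, so $U_\lambda$ has entries in $\mathcal O$.

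By (H2), the coefficient of $T_{w_0}$ in $h$ is
$$q^{-N}\operatorname{tr}(hT_{w_0})=\sum_\lambda\frac{v^{-d(\lambda)}}{\prod_{c\in\lambda}[\operatorname{hook}(c)]}\operatorname{Tr}\big(\rho_\lambda(h)U_\lambda\big).$$
The denominators are units of $\mathcal O$, so the sum lies in $v\mathcal O$. Its constant term is $(-1)^N\tau(\bar h)$. ∎

*Proof of Theorem A(1).* Put $I=\operatorname{set}(\alpha)$ and $\delta=\delta(\alpha)$. We first work in the 0-Hecke algebra $H_{\mathbb Z}$ over $\mathbb Z$. Let $R_{\mathbb Z}$ be the common kernel of the $\chi_J$, and put
$$p_I=\prod_{i\in I}\pi_i\prod_{i\notin I}(1-\pi_i),$$
with the factors in any fixed order. Then $\chi_J(p_I)$ is $1$ for $J=I$ and $0$ otherwise. These elements show that $H_{\mathbb Z}/R_{\mathbb Z}\cong\prod_J\mathbb Z$. Hence $R=F\otimes R_{\mathbb Z}$.

Take $y_0,\dots,y_\delta\in R_{\mathbb Z}$, choose lifts $\tilde y_i,\tilde p_I\in\mathcal H$, and set $h=\tilde y_0\cdots\tilde y_\delta\,\tilde p_I^{\,N+1}$. By (2), each $\rho_\lambda(\tilde y_i)$ is divisible by $v$. There are two cases.

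- If some standard tableau of shape $\lambda$ has descent set $I$, then $d(\lambda)\le\delta$, and $v^{\delta+1}$ divides $\rho_\lambda(h)$.
- Otherwise $v$ divides $\rho_\lambda(\tilde p_I)$ by (2). Then $v^{N+1}$ divides $\rho_\lambda(h)$, and $d(\lambda)\le N$.

By Lemma 3, $\tau$ vanishes on the left ideal $R_{\mathbb Z}^{\delta+1}p_I^{N+1}$. By (F2), this ideal is zero. Therefore $R^{\delta+1}p_I^{N+1}=0$ over $F$.

Since $\chi_I(p_I)=1$, the element $p_I^{N+1}e_I$ generates $He_I$. Thus $R^{\delta+1}e_I=0$, and Lemma 1 gives the bound. ∎

## 4. Constructing long live sequences

From now on we identify subsets of $\{1,\dots,r-1\}$ with strings of $r-1$ zeros and ones. For a word $z$, the string $\operatorname{Des}(z)$ has a $1$ in position $i$ exactly when $z_i>z_{i+1}$.

Let $r=m+a$ with $m\ge1$ and $a\ge2$. Let $K$ be a string of length $m-1$, and let $x=x_1\cdots x_m$ be $w_K$ in one-line notation. Then $\operatorname{Des}(x)=K$.

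A **state** is a factorisation $x=X_1X_2\cdots X_a$ into possibly empty words, such that $X_2,\dots,X_{a-1}$ are decreasing. The **string of the state** is
$$J=\big(\operatorname{Des}(X_1)\,1\big)\ 0\,1^{|X_2|}\,0\,1^{|X_3|}\cdots0\,1^{|X_{a-1}|}\,0\ \big(1\,\operatorname{Des}(X_a)\big).\tag{3}$$
The middle part contains $a-1$ zeros. The first bracket is omitted if $X_1$ is empty, and the last if $X_a$ is empty.

**Proposition 4.** *Let $J$ be the string of a state. If $K$ starts a live sequence of length $d$ for $H_0(m)$, then $J$ starts a live sequence of length $d+(a-1)m$ for $H_0(r)$. In particular,*
$$L(J)\ge L(K)+(a-1)m.$$
*If $X_2,\dots,X_{a-1}$ are empty and the first sequence has height at most $|K|+2$, then the second can be chosen with height at most $|K|+3$.*

*Proof.* **Step 1: a module.** Call $1,\dots,m$ *small* letters, and call $b_i=m+i$, for $1\le i\le a$, *large* letters. Let $V$ have as a basis the permutations $z$ of $1,\dots,r$ in which the large letters appear in increasing order. Define
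$$\pi_iz=\begin{cases}z&\text{if }z_i>z_{i+1},\\0&\text{if }z_i\text{ and }z_{i+1}\text{ are both large},\\ z\text{ with }z_i,z_{i+1}\text{ exchanged}&\text{otherwise.}\end{cases}$$
Under $z\leftrightarrow\pi_{z^{-1}}$, this is the quotient of the regular module by the span of the words having an inversion between large letters.

Let $N_i(z)$ be the number of large letters among $z_1,\dots,z_i$. Write $z\succeq u$ if $N_i(z)\ge N_i(u)$ for all $i$, and every pair of small letters inverted in $u$ is inverted in $z$. This is a partial order on the basis.

If $\pi_iz\ne0$, then passing from $z$ to $\pi_iz$ removes no inversion, leaves $N_t$ unchanged for $t\ne i$, and gives
$$N_i(\pi_iz)=\min\big(N_{i-1}(z)+1,\ N_{i+1}(z)\big).\tag{4}$$
In particular $\pi_iz\succeq z$. So the spans $V_{\succeq u}$ and $V_{\succ u}$ are submodules. The algebra acts on their one-dimensional quotient by $\chi_{\operatorname{Des}(u)}$.

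The idempotent $\pi_{w_I}$ satisfies $\chi_I(\pi_{w_I})=1$. We can therefore choose an idempotent $f_I\in\pi_{w_I}H\pi_{w_I}$ of type $I$. It satisfies $\pi_if_I=f_I$ for $i\in I$.

Say that $\xi\in V$ *represents* a word $u$ if
$$\xi\in u+V_{\succ u}\quad\text{and}\quad f_{\operatorname{Des}(u)}\xi=\xi.$$
For example, $f_{\operatorname{Des}(u)}u$ represents $u$. If $\xi$ represents $u$ and $i\in\operatorname{Des}(u)$, then $\xi=\pi_i\xi$. Hence every word occurring in $\xi$ has a descent at $i$.

**Step 2: one transition.** Given a state, write $X_1=X'X''$, where $X''$ is the longest decreasing suffix of $X_1$. Associate to the state the word
$$u=X'\,b_1\,X''\,b_2\,X_2\,b_3\,X_3\cdots b_a\,X_a .$$
Its descent string is (3).

A *transition* moves the last letter $y$ of some $X_j$, with $j<a$, to the front of $X_{j+1}$, provided that the result is a state. Let $u'$ be the word of the new state. We claim:

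> If $\xi$ represents $u$, then some element of $f_{\operatorname{Des}(u')}Rf_{\operatorname{Des}(u)}\xi$ represents $u'$.

Let $p$ be the position of $y$ in $u$. The letter $y$ ends the decreasing factor $b_jX_j$, or $b_1X''$ if $j=1$. So $p-1\in\operatorname{Des}(u)$.

If $j=1$ and $X''=y$, let $c$ be the length of the longest decreasing suffix of $X'$. In all other cases put $c=0$. Then $u'$ is obtained from $u$ by exchanging $y$ with $b_{j+1}$, and moving $b_1$ to the left past $c$ letters. Thus
$$u'=gu,\qquad g=(\pi_{p-1-c}\cdots\pi_{p-3}\pi_{p-2})\,\pi_p,$$
where the bracket has $c$ factors.

Suppose that $u\prec z\preceq u'$. Then the small letters of $z$ spell $x$, and each large letter lies weakly between its positions in $u'$ and $u$. There are two cases.

- If $z_p=b_{j+1}$, then $z_p$ exceeds every letter to its left.
- Otherwise $c>0$ and $b_1$ has moved. Then $z_p=y$, and $z_{p-1}$ is the last letter of $X'$. This letter is less than $y$, by the definition of $X''$.

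In both cases $p-1\notin\operatorname{Des}(z)$. Consequently no such $z$ occurs in $\xi$. Taking $z=u'$ also gives $\operatorname{Des}(u')\ne\operatorname{Des}(u)$.

Now let $z\succ u$ occur in $\xi$. The right side of (4) is monotone, so either $gz=0$ or $gz\succeq gu=u'$. Equality would imply $u\prec z\preceq u'$, which we have excluded. Therefore $g\xi\in u'+V_{\succ u'}$, and $f_{\operatorname{Des}(u')}g\xi$ represents $u'$. Finally, $f_{\operatorname{Des}(u')}gf_{\operatorname{Des}(u)}\in R$, because the two idempotents have different types. This proves the claim.

**Step 3: a path through the given state.** Start from the state with $X_1=x$. Move $x_m$ to the factor it occupies in the given state, then do the same with $x_{m-1}$, and so on. After reaching the given state, move $x_m$ to $X_a$, then $x_{m-1}$, and so on.

Throughout this process, each interior factor has at most one letter, or is a prefix or suffix of the corresponding factor of the given state. So every intermediate factorisation is a state. Each letter moves $a-1$ times, so there are $s=(a-1)m$ transitions.

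Let $J_0,\dots,J_s$ be the strings of the successive states. One of them is $J$, and the last is $J_s=0^{a-1}1K$. By Step 2, the word $b_1\cdots b_ax$ is represented by some
$$\xi\in f_{J_s}Rf_{J_{s-1}}\cdots Rf_{J_0}V .$$

**Step 4: appending the sequence for $K$.** The words beginning with $b_1\cdots b_a$ span a submodule of $V$ that contains $\xi$. This submodule is the regular $H_0(m)$-module, pulled back along the surjection
$$\Phi:H_0(r)\to H_0(m),\qquad\pi_i\mapsto0\ \ (i<a),\qquad\pi_a\mapsto1,\qquad\pi_{a+i}\mapsto\pi_i .$$
Under this identification, $\xi$ becomes an element $h$ equal to $\pi_{w_K}$ plus a combination of $\pi_w$ with $l(w)>l(w_K)$. Hence $\chi_K(h)=1$.

For a string $I$ of length $m-1$, put $\hat I=0^{a-1}1I$. Since $\chi_I\circ\Phi=\chi_{\hat I}$, the idempotent $\Phi(f_{\hat I})$ has type $I$. Also $\Phi(R)=\operatorname{rad}H_0(m)$. Put $f=\Phi(f_{\hat K})$. Then $fhf$ is a unit of the local ring $fH_0(m)f$, so right multiplication by $h$ is injective on $H_0(m)f$.

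If $(K_0=K,K_1,\dots,K_d)$ is live, it follows that $f_{\hat K_d}R\cdots Rf_{\hat K_0}\xi\ne0$. Therefore
$$(J_0,\dots,J_s=\hat K_0,\hat K_1,\dots,\hat K_d)$$
is live. By Lemma 2, there is a live sequence of the same length, and no greater height, starting at $J$.

For the last assertion of the proposition, suppose that the given state has empty interior factors. Then at any time in Step 3, at most one letter lies in an interior factor. The associated word has at most $|K|$ descents between small letters, and at most three descents from a large letter to a small one. So $|J_t|\le|K|+3$. Also $|\hat K_t|=|K_t|+1\le|K|+3$. ∎

## 5. The exact formulas

*Proof of Theorem A(2).* We show by induction on $\ell$ that $\operatorname{set}(\alpha)$ starts a live sequence of length $d(\lambda)$ and height at most $|\operatorname{set}(\alpha)|+2=\ell+1$.

If $\ell=1$, or if all parts equal $1$, then $d(\lambda)=0$ and there is nothing to prove. Otherwise write $\alpha=(\gamma,a,\eta)$, where $a\ge2$ is a largest part and $\gamma,\eta$ are possibly empty compositions. Put $K=\operatorname{set}(\gamma,\eta)$. Take the state with $|X_1|=|\gamma|$, $|X_a|=|\eta|$ and empty interior factors. Its string is $\operatorname{set}(\alpha)$, which has $|K|+1$ ones. Since
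$$d(\lambda)=d(\lambda_2,\dots,\lambda_\ell)+(a-1)(r-a),$$
Proposition 4 completes the induction. Heights never exceed $r-1$, so Lemma 1 gives the lower bound whenever $n\ge\min(r,\ell+2)$.

Now assume that $\lambda_i-\lambda_j\ge j-i-1$ for $i<j\le\ell$. A standard tableau with descent set $\operatorname{set}(\alpha)$ is the standardisation of a semistandard tableau of content $\alpha$. So its shape $\mu$ dominates $\lambda$.

List the cells of $\lambda\setminus\mu$ and of $\mu\setminus\lambda$ from top to bottom, and match them in order. By dominance, each cell $(j,c)\in\lambda\setminus\mu$ is matched with a cell $(i,c')\in\mu\setminus\lambda$ with $i<j$. Then
$$i+c'\ge i+\lambda_i+1\ge j+\lambda_j\ge j+c.$$
Thus $d(\mu)\le d(\lambda)$, and Theorem A(1) gives equality. ∎

*Proof of Theorem B.* The Loewy length of $S_0(n,r)$ is the maximum of the $\mathrm{LL}(P_\alpha)$. A standard tableau with at most $n-1$ descents has at most $n$ rows. So the two inequalities follow from parts (1) and (2) of Theorem A.

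Write $r=\binom{k+1}2+j$ with $0\le j\le k$. Give the cell in row $x$ and column $y$ of the positive quadrant the weight $x+y-2$. There are $t+1$ cells of weight $t$, so any $r$ cells have total weight at least
$$\sum_{t=0}^{k-1}t(t+1)+kj=2\binom{k+1}3+kj .$$
Hence $d(\lambda)\le D(r)$ for every partition $\lambda$ of $r$. Equality holds for the staircase $(k,k-1,\dots,1)$ with one cell added to each of its first $j$ rows. This partition has $k$ rows. Theorem A(1) and A(2) therefore give $\mathrm{LL}(S_0(n,r))=1+D(r)$ for $n\ge\min(r,k+2)$.

For $n\ge r$, the idempotent $e$ of Lemma 1 equals $1$, which gives the statement for $H_0(r)$. ∎

## 6. Arbitrary and typical compositions

In this section $n\ge r$, so $\mathrm{LL}(P_\alpha)=1+L(\operatorname{set}(\alpha))$. We first restate Proposition 4 in terms of strings.

A *block* is a maximal run of equal letters. A *window* is a factor running from the start of a 0-block to the end of the same or a later 0-block. Let $J$ be a nonconstant string of length $r-1$, and consider a window containing $a-1$ zeros. To **peel** the window:

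- delete one letter from each 1-block inside it or adjacent to it;
- replace each of its 0-blocks by a single star $*$, except that a 0-block at an end of $J$ is simply deleted.

Let $K$ be obtained by filling the stars with zeros and ones in any way. Then $J$ has the form (3) for this $K$, with the stars marking the junctions between consecutive nonempty factors. Hence
$$L(J)\ge L(K)+(a-1)(r-a)\qquad\text{for every filling }K.\tag{5}$$

### Proof of Theorem A(3)

Let $\omega(J)$ be the sum of $\binom{s+1}2$ over the block lengths $s$ of $J$. For $J=\operatorname{set}(\alpha)$, this equals $\sum\binom{\alpha_i}2+\sum\binom{\beta_i}2$. Put $E(J)=\binom r2-\omega(J)-L(J)$. We must show that $0\le E(J)\le3r^{3/2}$.

If a standard tableau of shape $\mu$ has descent set $J$, then $\mu$ dominates $\alpha^+$. By transposition, $\mu'$ dominates $\beta^+$. Convexity gives $\sum\binom{\mu_i}2+\sum\binom{\mu_i'}2\ge\omega(J)$. So $E(J)\ge0$ by Theorem A(1).

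We prove the other inequality by induction on $r$. If $J$ is constant, then $E(J)=0$. Otherwise peel a window with $a-1$ zeros, lying in blocks of lengths $s_1,s_2,\dots$. Fill the stars from left to right, making each different from the preceding letter if there is one.

In the resulting string $K$, each former star begins a block. The rest of that block comes from a single block of $J$. So each star increases $\omega$ by at most the length of the block it begins, and these lengths sum to less than $r$. Therefore $\omega(K)\le\omega(J)-\sum_i\binom{s_i+1}2+r$. Together with (5), this gives
$$E(J)\le E(K)+2r+\binom a2-\sum_i\binom{s_i+1}2 .\tag{6}$$

We now choose the window, exchanging zeros and ones by (1) if necessary.

- If some block has length at least $\sqrt r$, use that block. Then $a\ge\sqrt r$, and the last two terms of (6) cancel.
- Otherwise, assume that at least half of the letters are zeros. Take the shortest window that starts at the first 0-block and has $a\ge\sqrt r$. It exists because $(r+1)/2\ge\sqrt r$, and it has $a\le2\sqrt r$.

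In both cases $E(J)\le E(K)+3a\sqrt r\le3(r-a)^{3/2}+3a\sqrt r\le3r^{3/2}$. ∎

### Proof of Theorem A(4)

The definition of $D$ gives, for $t\ge3$ and $k=k(t)$,
$$D(t)=D(t-k)+(k-1)(t-k).\tag{7}$$

A *pattern of size $t$* is a word of length $t-1$ in the letters $0,1,*$. Call it *good* if some filling $J$ of its stars has $L(J)=D(t)$. By Theorem B, $L(J)\le D(t)$ always holds, and a pattern consisting only of stars is good.

A *move* consists of filling some stars, and then peeling a window with exactly $k(t)-1$ zeros. The window must contain no star, and must be bounded on each side by a $1$ or by an end of the word. By (5) and (7), if a move produces a good pattern, then the original pattern is good.

**Lemma 5.** *Let $r$ be sufficiently large. Let $J$ be a string of size at most $r$ that admits a move. Suppose that $J$ has $B\ge r^{3/4}$ blocks of zeros, each of length at most $s=r^{1/10}$. Then a sequence of moves turns $J$ into a pattern with no zeros and at least $B/2$ stars, in which every 1-block is shorter than the longest 1-block of $J$.*

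*Proof.* Make the given move. From then on, all stars will lie in one zero-free factor, the *zone*. The remaining 0-blocks will be untouched blocks of $J$ on either side of the zone. Let $k$ denote $k(t)$ for the current size $t$.

Suppose that there are zeros to the right of the zone. Starting with the nearest, select as many consecutive 0-blocks as possible, subject to their total length $z$ being at most $k-1$. Fill the last $k-1-z$ stars with zeros. These zeros and the selected blocks span a window with $k-1$ zeros. If a star immediately precedes the window, fill it with $1$. Now peel. Moves to the left are defined symmetrically.

Call such a move *final* if it removes all zeros on its side, and *ordinary* otherwise. An ordinary move uses at most $s+1$ stars, and a final move uses at most $k(r)$. Make an ordinary move whenever one side has more than $k-1$ zeros, and a final move otherwise. There are at most two final moves.

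We check that enough stars are always available. The value of $k$ drops at least once in every two moves, so there are at most $2k(r)\le3\sqrt r$ moves. Each peeled 0-block of $J$ produces its own star, except for at most two blocks at the ends. So at every stage
$$\#\{\text{stars}\}+\#\{\text{0-blocks}\}\ge B-3\sqrt r\,(s+1)-2k(r)-2\ge B/2.\tag{8}$$
In particular $t\ge B/2$, and so $k\ge r^{1/3}$ throughout.

The first move and each ordinary move therefore create at least $(k-1-s)/s-2>s+1$ stars. This is enough for the next ordinary move. From the first time that a final move is required, at most $2k(r)$ zeros remain. Then (8) guarantees more than $k(r)$ stars, which is enough for any move.

The process ends with no zeros and, by (8), at least $B/2$ stars. A star filled with $1$ is deleted in the same move, so 1-blocks never grow or merge. Each 1-block of $J$ loses a letter the first time an adjacent 0-block is peeled. ∎

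Put $h=r^{1/25}$. We claim that, for large $r$, *every string $J$ of size $r$ that admits a move and has no block longer than $h$ is good.*

Such a string has $B\ge r^{24/25}/3$ blocks of zeros. Apply Lemma 5 to obtain a zero-free pattern $W$, of size $t$ say. Put $k=k(t)$, so that $k\ge r^{1/3}$. Fill the stars of $W$ alternately with $0,1,0,1,\dots$. The result has at least $B/4$ zeros, no two adjacent, and its 1-blocks have length less than $2h$.

Consider the last zero with at most $k-1$ ones to its left. It has $k-1-c$ ones to its left, for some $0\le c<2h$. It also has at least $(k-1-2h)/(2h)-1>2h$ zeros to its left. Change the first $c$ zeros of the string to ones, and call this new filling $K$. The chosen zero now has exactly $k-1$ ones to its left, so the complementary string $K^c$ admits a move.

The string $K^c$ has at least $B/4-2h-1\ge r^{3/4}$ blocks of zeros, each of length at most $(2h+1)^2\le r^{1/10}$. All its 1-blocks have length one. So Lemma 5 turns $K^c$ into a pattern consisting only of stars. Hence $K^c$ is good. By (1), $K$ is good, and therefore so are $W$ and $J$. This proves the claim.

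It remains to show that almost all strings satisfy the hypotheses of the claim. Let $J$ consist of the first $r-1$ terms of an infinite sequence of independent fair bits. The probability that $J$ has a block longer than $h$ is at most $r2^{1-h}$, which tends to $0$.

Put $k=k(r)$, and let $g_i$ be the number of ones between the $i$th and $(i+1)$st zeros. If $g_i>0$ and $g_{i+k-1}>0$, then the zeros numbered $i+1,\dots,i+k-1$ span a window with $k-1$ zeros. For $1\le i\le k-1$, these events are independent, and each has probability $1/4$. So one of them occurs with probability $1-(3/4)^{k-1}$. They involve only the terms up to the $(2k-1)$st zero, and this zero lies in $J$ with probability tending to $1$.

Thus $J$ admits a move, and hence satisfies $L(J)=D(r)$, with probability tending to $1$. ∎
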